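\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}

\begin{document}

\title[Primitive fields of signature (2,3) and (1,4)]{On the minimum discriminant of primitive number fields of signature (2,3) and (1,4) with given Galois group}
\author{Claude}
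\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every primitive number field of signature $(2,3)$ with absolute discriminant at most $9\cdot10^7$ has Galois group $S_8$. We also determine the minimum discriminant of the fields of degree $9$ with Galois group $\SL_2(8)$: it equals $2^{14}13^6$ and is attained by a single field, of signature $(1,4)$. The proofs are unconditional. They replace the search for polynomials by local corrections in the Galois closure and by modular forms modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}
Consider a number field $K$ with discriminant $d_K$ and signature $(r_1,r_2)$. By the Galois group of $K$ we mean that of its Galois closure, acting on the embeddings of $K$. One would like to know the least value of $|d_K|$ for each signature and, more finely, for each signature and each Galois group.

Battistoni \cite{B1} proved that the minimum in signature $(2,3)$ is $4286875$, and that there are $56$ fields of this signature with $|d_K|\le5726300$. Of these, $46$ are primitive, and all $46$ have group $S_8$. In \cite{B2} he treated the signatures $(4,2)$, $(6,1)$, $(1,4)$ and $(3,3)$.

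The minima for the imprimitive octic groups are known from \cite{CDO,FK}. Hence in signature $(2,3)$ only the group $\PGL_2(7)$ is left; the smallest value recorded for it by Kl\"uners and Malle \cite{KM} is $1997331875$. More generally, Jones and Roberts \cite{JR2} pointed out that the minima for the non-solvable groups of degree $8$ and $9$ were unproved, and they settled the groups $\PSL_2(7)$ and $2^3{:}\GL_3(2)$.

This paper concerns two of the remaining groups, $\PGL_2(7)$ in degree $8$ and $\PGL_2(8)=\SL_2(8)$ in degree $9$. For the first, we extend the determination of the Galois group in \cite{B1} to a range more than fifteen times as large. For the second, we find the exact minimum.

\begin{thm}\label{octic}
Every primitive number field of degree $8$ and signature $(2,3)$ with $|d_K|\le9\cdot10^7$ has Galois group $S_8$.
\end{thm}

\begin{thm}\label{nonic}
The minimum of $|d_K|$ over the number fields of degree $9$ with Galois group $\SL_2(8)$ is
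\[2^{14}\cdot13^6=79082438656.\]
Up to isomorphism exactly one such field has $|d_K|\le8\cdot10^{10}$, and its signature is $(1,4)$.
\end{thm}

By Theorem \ref{octic}, Selmane's table \cite{Sel} of non-primitive fields contains every field of signature $(2,3)$ with $|d_K|<6688609$ and group different from $S_8$. The theorem falls short of the exact minimum for $\PGL_2(7)$, and it does not enumerate further $S_8$-fields. In Theorem \ref{nonic} the new assertions are minimality and uniqueness. We claim no novelty for the field itself; see \cite{KM,JR1} for the known lightly ramified $\SL_2(8)$-fields.

Applying discriminant bounds to the field cut out by a Galois representation is an idea of Tate \cite{T}. The problem of obtaining complete lists of fields from modular forms is discussed by Roberts \cite{R}. The auxiliary field of degree $24$ used below is the analogue of one considered in \cite{JR2}.

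Section 2 collects the lower bounds for discriminants, and Section 3 the facts on modular forms. Section 4 proves Theorem \ref{octic}. Section 5 excludes every nonic discriminant but one, and Section 6 completes the proof of Theorem \ref{nonic}.

\section{Explicit bounds and local corrections}
For a number field $M$ of degree $n$ put $\delta_M:=|d_M|^{1/n}$. Let $F(x):=9(\sin x-x\cos x)^2/x^6$ be Tartar's function.

\begin{thm}[Poitou \cite{P}]
If $M$ has $r_1$ real places, then for every $y>0$
\begin{align*}
\log\delta_M\ge{}&\gamma+\log4\pi-\int_0^\infty\frac{1-F(x\sqrt y)}{\sinh x}\,dx
+\frac{r_1}{n}\left(1-\int_0^\infty\frac{1-F(x\sqrt y)}{2\cosh^2(x/2)}\,dx\right)\\
&-\frac{12\pi}{5n\sqrt y}+\frac4n\sum_{\p}\sum_{m\ge1}\frac{\log\N\p}{1+(\N\p)^m}F(m\sqrt y\log\N\p),
\end{align*}
where $\p$ runs over the non-zero prime ideals of $M$.
\end{thm}

Since $1-F(x)\le x^2/5$, the function $\Lambda(y):=2\int_0^\infty(1-F(x\sqrt y))e^{-x}dx$ is at most $4y/5$. Its closed form \cite{P} gives
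\[\Lambda(1/4)=\tfrac{64}5+\tfrac{72}5\left(\log2-\tfrac\pi2\right)<0.161853.\]
The first integral in the theorem equals $\sum_{k\text{ odd}}\Lambda(y/k^2)/k$, and the second is at most $\Lambda(y)$. Moreover $\sum_{k\text{ odd}}k^{-3}<1.0518$ and $\gamma+\log4\pi>3.10823$. The choice $y=1/4$ therefore yields
\begin{equation}\label{A}
\log\delta_M\ge2.9360+0.8381\,\frac{r_1}n-\frac{15.08}n.
\end{equation}

Now let $L/\Q$ be Galois of degree $n$, with ramification indices $e_p$ and residue degrees $f_p$. The choice $y=1/16$ yields
\begin{equation}\label{B}
\log\delta_L\ge3.0556-\frac{30.16}n+\sum_p\kappa_p,\qquad\kappa_p:=\frac{4\lambda(p^{f_p})}{e_pf_p},
\end{equation}
where $\lambda(q):=\sum_{m\ge1}\frac{\log q}{1+q^m}F(\frac m4\log q)$. The terms of this series are non-negative. Using at most three of them and $F(x)\ge1-x^2/5$, we find
\[\lambda(4)>0.36,\quad\lambda(8)>0.24,\quad\lambda(9)>0.226,\quad\lambda(25)>0.107,\quad\lambda(27)>0.103.\]
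The terms with $m$ even show that $\lambda(p)\ge\lambda(p^2)/2$. Hence
\begin{equation}\label{loc}
\kappa_p\ge2\lambda(p^2)/e_p\qquad\text{if }f_p\le2.
\end{equation}

Finally, let $L$ be the Galois closure of $K$, and let $I\subset D$ be inertia and decomposition groups at $p$. For $1\ne g\in I$, let $i(g)$ be the number of ramification groups $G_0,G_1,\dots$ containing $g$. Thus $i(g)\ge1$, and $i(g)\ge2$ if the order of $g$ is a power of $p$. Write $|d_K|=\prod p^{c_p}$ and $\delta_L=\prod p^{\alpha_p}$. The formula for the Artin conductor gives
\begin{equation}\label{artin}
\alpha_p=\frac1{e_p}\sum_{1\ne g\in I}i(g),\qquad c_p=\frac1{e_p}\sum_{1\ne g\in I}i(g)\bigl([K:\Q]-\fix g\bigr),
\end{equation}
where $\fix g$ is the number of fixed points of $g$. The usual bound for the different reads $\alpha_p<1+v_p(e_p)$.

\section{Khare--Wintenberger theorem}
Fix a prime of $\overline\Q$ above $2$; all reductions are taken modulo this prime.

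\begin{thm}\label{mod}
Let $\rho\colon\operatorname{Gal}(\overline\Q/\Q)\to\GL_2(\overline\F_2)$ have non-solvable image, Serre weight $2$ and prime-to-$2$ conductor $N\ge5$. Let $\varepsilon$ be the lift of odd order of $\det\rho$.
\begin{itemize}
\item[(i)] $\rho$ arises from a newform $\sum a_nq^n$ of weight $2$, level $N$ and character $\varepsilon$.
\item[(ii)] Suppose that $\rho$ is unramified at $2$ and that $\rho(\Frob_2)$ has distinct eigenvalues. Then $\rho$ arises from a normalized Katz cusp form over $\overline\F_2$ of weight $1$, level $N$ and character $\det\rho$. Moreover, the newform in \textup{(i)} can be chosen so that $a_2$ reduces to either eigenvalue.
\end{itemize}
\end{thm}
\begin{proof}
Part (i) is \cite[Theorem 1.2]{KW}, together with Carayol's lemma \cite[Proposition 1.10]{E2} for the character. The form $h$ of weight $1$ exists by Gross's theorem on companion forms; see \cite{G} and \cite[Theorem 4.5]{E1}.

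We recall Deligne's theorem \cite[Theorem 2.5]{E1}. If an eigenform of weight $2$ over $\overline\F_2$ has $a_2\neq0$, then its representation is triangular at $2$, with unramified diagonal characters, one of which sends $\Frob_2$ to $a_2$.

On the span of the weight $2$ forms $h(q)$ and $h(q^2)$, the operator $T_2$ has determinant $\det\rho(\Frob_2)$. By Deligne's theorem its eigenvalues are therefore those of $\rho(\Frob_2)$. Both systems of eigenvalues lift to characteristic zero, by the lemmas of Carayol and Deligne--Serre.
\end{proof}

The Serre weight is $2$ when $\rho$ is at most tamely ramified at $2$, and also when its wild ramification is generated by square roots of units \cite[\S2]{S}.

We shall compute eigenvalues through the Jacquet--Langlands correspondence \cite{JL}. Take a newform of weight $2$, level $N$ and trivial character which is special or supercuspidal at $p$. It transfers to the definite quaternion algebra of discriminant $p$. Let $\OO$ be a maximal order and $\p$ its two-sided prime above $p$. Let $\tau=\bigotimes\tau_\ell$ be a representation of $\prod_{\ell\mid N}\OO_\ell^\times/\Z_\ell^\times$ whose tensor product with the transfer has non-zero invariants. Then, for a prime $q\nmid N$, the coefficient $a_q$ is an eigenvalue of the Brandt matrix $T_q$ with coefficients in $\tau$. When $\OO$ has class number one,
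\begin{equation}\label{brandt}
T_q=\sum_{g\in\{x\in\OO\,:\,\N x=q\}/\OO^\times}\tau(g),\qquad\text{acting on }\tau^{\OO^\times}.
\end{equation}

The form is supercuspidal at $p$ whenever its representation modulo $2$ is irreducible at $p$. The local correspondences \cite{BH,C} allow the following choices of $\tau_p$.
\begin{itemize}
\item If $p\,\|\,N$, then $\tau_p$ is trivial.
\item If the form is supercuspidal and $p^2\,\|\,N$, then $\tau_p$ is a character $\theta$ of $\F_{p^2}^\times/\F_p^\times$. Inertia at $p$ acts on the Galois representation by $\theta\oplus\theta^{-1}$.
\item If the form is supercuspidal and $p^4\,\|\,N$, then $\tau_p$ is irreducible, trivial on $1+\p^3$ and non-trivial on $1+\p^2$.
\end{itemize}

The letter $\zeta$ denotes a primitive seventh root of unity, or its reduction, and $\eta:=\zeta+\zeta^{-1}$. In $\F_8$ we have $\zeta^2+\zeta^{-2}=\eta^2$, $\zeta^3+\zeta^{-3}=\eta^4$, and
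\[\eta^3=\eta^2+1,\quad\eta^4=\eta^2+\eta+1,\quad\eta^5=\eta+1,\quad\eta^6=\eta^2+\eta,\quad\eta^7=1.\]

\section{The octic fields}
In signature $(2,3)$ complex conjugation is an odd permutation. The only primitive groups of degree $8$ not contained in $A_8$ are $S_8$ and $\PGL_2(7)$. To prove Theorem \ref{octic}, we assume that $K$ has group $\PGL_2(7)$ and $|d_K|\le9\cdot10^7$, and derive a contradiction.

\step{0}{The Galois closure.} A non-trivial element fixes at most two points. So by \eqref{artin} the numbers
\[s_p:=\Bigl(\frac{c_p}6-\alpha_p\Bigr)\log p+\kappa_p=\frac{\log p}{6e_p}\sum_{1\ne g\in I}i(g)(2-\fix g)+\kappa_p\]
are non-negative. Inequality \eqref{B} with $n=336$ becomes
\begin{equation}\label{slack}
\tfrac16\log|d_K|\ge2.9658+\sum_ps_p.
\end{equation}
It follows that $|d_K|>5.3\cdot10^7$ and $\sum s_p<0.087$.

\step{1}{Every non-trivial element of an inertia group fixes two points.}
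\begin{itemize}
\item If $I$ is cyclic, its non-trivial elements all have the same fixed points. With no fixed point we get $s_p\ge\frac16\log2$, and with one we get $s_p\ge\frac17\log2>0.099$. This covers the tame case.
\item If $7$ is wild, then $e_7\le42$, and the six elements of order $7$ give $s_7\ge\frac1{21}\log7>0.092$.
\item If $3$ is wild and $I$ is not cyclic, then $I\simeq S_3$. If its involutions have no fixed point, then $s_3\ge\frac16\log3$.
\item Let $2$ be wild, with wild inertia group $P$. If $P\cap\PSL_2(7)=1$, then $I$ is cyclic. Otherwise $I=P$ or $I\simeq A_4$. The elements of order $2$ or $4$ in $\PSL_2(7)$ have no fixed point, and $P$ contains at least $e_2/4$ of them. So $s_2\ge\frac16\log2$.
\end{itemize}
Each of these lower bounds contradicts Step 0, which proves the claim.

\step{2}{Small primes.} Let $p$ be ramified. By Step 1, either $I$ lies in a split torus, which is cyclic of order $6$, or $p=3$ and $I\simeq S_3$. In both cases $D$ lies in the normalizer of a split torus, a dihedral group of order $12$. Since $D/I$ is cyclic, either $e_p\le6$ and $f_p\le2$, or $(e_p,f_p)=(2,3)$. Thus
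\[\kappa_p\ge\min\{\lambda(p^2)/3,\ 2\lambda(p^3)/3\}.\]
For $p=2$ this is at least $0.12$, so $2$ is unramified. For $p=3$ it exceeds $0.068$. If $e_5=3$, then $\kappa_5>0.071$ by \eqref{loc}. From \eqref{slack} we obtain:
\begin{equation}\label{35}
\begin{gathered}
\text{each of the conditions $3\mid d_K$ and $e_5=3$ implies $|d_K|>8\cdot10^7$,}\\
\text{and they cannot both hold.}
\end{gathered}
\end{equation}
The ramified primes $p\ge5$ are tame, with $c_p=3,4,5$ for $e_p=2,3,6$ respectively.

Suppose that $3$ is wild. Then $7/6\le\alpha_3<2$, so $c_3=6\alpha_3\in\{7,\dots,11\}$. The cofactor $|d_K|/3^{c_3}$ is less than $5^37^3$, hence equals $1$ or $p^k$ with $p\ge5$ and $3\le k\le5$. By \eqref{35} it lies in one of the intervals
\[(36579,41153),\ (12193,13718),\ (4064,4573),\ (1354,1525),\ (451,509).\]
None of them contains such a number. So $K$ is tamely ramified.

\step{3}{Two auxiliary fields.} We now have $|d_K|=a^3b^4c^5$, where $a,b,c$ are the products of the primes with $e_p=2,3,6$. They are odd, squarefree and pairwise coprime, and $3\nmid bc$. Since $d_K<0$, Stickelberger's congruence gives $ac\equiv3\pmod4$.

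The subgroup of index $3$ in the point stabilizer $7{:}6$ defines a cyclic cubic extension $M/K$, which has six real places. Elements of order $2,3,6$ of a split torus act on the $24$ embeddings of $M$ with cycle types $1^62^9$, $3^8$, $3^26^3$. Hence $|d_M|=a^9b^{16}c^{19}$, and \eqref{A} gives
\[\log\delta_M=\tfrac18\log|d_K|+\tfrac16\log(bc)\ge2.517.\]
As $\frac18\log|d_K|<2.29$, we get $bc>1$. The triples satisfying all these conditions and $5.3\cdot10^7<a^3b^4c^5\le9\cdot10^7$ are
\[(a,b,c)=(47,5,1),\ (51,5,1),\ (3,41,1),\ (31,7,1),\ (17,1,7).\]

The first three contradict \eqref{35}. In the last two, $bc=7$, and every prime of $M$ above $7$ has ramification index divisible by $3$. By Abhyankar's lemma, the compositum $M'$ of $M$ with the cyclic cubic field of conductor $7$ is unramified over $M$. Since $\PGL_2(7)$ has no quotient of order $3$, the field $M'$ has degree $72$ and $18$ real places. Then \eqref{A} gives $\log\delta_{M'}>2.93$, whereas $\log\delta_{M'}=\log\delta_M<2.62$. This proves Theorem \ref{octic}.\qed

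\section{The nonic fields}
Let $K$ have degree $9$, group $\SL_2(8)$ and $|d_K|\le8\cdot10^{10}$. The group is even, so $d_K>0$. Let $L$ be the Galois closure and $\rho$ the resulting representation onto $\SL_2(\F_8)$. We show that $d_K=2^{14}13^6$.

The non-trivial cycle types in $\SL_2(8)$ are $2^41$, $3^3$, $7\,1^2$ and $9$. The maximal subgroups are the point stabilizers $2^3{:}7$ and the dihedral groups of orders $14$ and $18$.

\step{0}{Some $e_p$ is divisible by $7$.} The fixed field $M$ of the subgroup $2^3$ is cyclic of degree $7$ over $K$, so it has at least seven real places. If no $e_p$ were divisible by $7$, then $M/K$ would be unramified, and \eqref{A} would give
\[\log\delta_K=\log\delta_M>2.7897>\tfrac19\log(8\cdot10^{10})=2.78947\ldots\]

\step{1}{Local possibilities.} Let $7\mid e_p$. If $p\ne7$, the action of Frobenius on tame inertia forces $p\equiv\pm1\pmod7$ and $e_p=7$. Then $c_p=6$ and $p\in\{13,29,41,43\}$. The group $D$ is dihedral for $p=13,41$ and cyclic for $p=29,43$.

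If $p=7$, then $I$ is cyclic of order $7$ or dihedral of order $14$. For $g$ of order $7$, the bound $\alpha_7<2$ gives $i(g)=2$ in the first case and $i(g)\le3$ in the second. In the second case an involution inverts $g$, so the break $i(g)-1$ is odd, and again $i(g)=2$. Hence $(c_7,\alpha_7)=(12,12/7)$ or $(10,19/14)$.

Write $d_K=p^{c_p}m$, so that $m<16575$. For a prime $q\mid m$ the index $e_q$ is prime to $7$. Wild ramification at $3$ would give $c_3\ge9$, which is too large. So the odd prime powers exactly dividing $m$ are among
\[3^4,\ 5^4,\ 7^4,\ 11^4\quad(e_q=2),\qquad 5^6\quad(e_5=3,\ D\simeq S_3).\]
For $q=2$ there are three cases.
\begin{itemize}
\item If $2$ is tame, then $e_2=3$, $D\simeq S_3$ and $c_2=6$.
\item If $e_2=2$ or $4$, then $D\subset2^3$. The conductors of the quadratic extensions of $\Q_2$ give $(e_2,c_2)=(2,8)$, $(2,12)$ or $(4,16)$. The last is too large.
\item If $e_2=8$, then $D=2^3{:}7$, since $\Q_2$ has no totally ramified extension with group $2^3$. Over the unramified extension of degree $7$, the completion of $L$ is a Kummer extension whose seven non-trivial square classes are conjugate. Their valuations have the same parity, and this parity is even because together with $1$ they form a group. So the classes are represented by units and have conductor exponent $2$. Thus $c_2=14$, $\alpha_2=7/4$, and $\rho$ has Serre weight $2$.
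\end{itemize}
Consequently
\[m\in\{1,\ 2^6,\ 3^4,\ 2^8,\ 5^4,\ 7^4,\ 2^{12},\ 2^63^4,\ 11^4,\ 5^6,\ 2^{14}\}.\]

\step{2}{Local corrections.} Inequality \eqref{B} with $n=504$ reads
\begin{equation}\label{504}
\sum_q(\alpha_q\log q-\kappa_q)\ge2.995.
\end{equation}
When $e_q=2$ we have $D\subset2^3$, so $f_q\le2$. Using \eqref{loc}, we get the following upper bounds for $\alpha_q\log q-\kappa_q$.
\[
\begin{array}{c|ccccc|ccc}
q^{c_q}&2^6&2^8&2^{12}&3^4&5^4&13^6&7^{10}&29^6\\\hline
\text{bound}&0.223&0.334&0.680&0.324&0.698&2.199&2.641&2.887
\end{array}
\]
Also $m\le283$ if $p^{c_p}=7^{10}$, $m\le134$ if $p=29$, and $m=1$ if $p^{c_p}$ is $41^6$, $43^6$ or $7^{12}$. So \eqref{504} leaves nine values of $d_K$:
\[2^{14}13^6,\quad2^629^6,\quad5^613^6,\quad7^413^6,\quad11^413^6,\quad41^6,\quad3^429^6,\quad43^6,\quad7^{12}.\]
In each case $\rho$ has Serre weight $2$.

For the seven odd values, $\log\delta_L<3.44$. If $f_2\le2$, then $\kappa_2>0.72$, contradicting \eqref{504}. So for these values $\rho(\Frob_2)$ has characteristic polynomial
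\begin{equation}\label{frob}
x^2+ax+1,\qquad a\in\F_8^\times.
\end{equation}
Its roots are distinct and different from $0$ and $1$, and Theorem \ref{mod}(ii) applies. In Steps 3, 4 and 5 the reduced characteristic polynomial of $T_2$ depends only on $\rho$, so it must be divisible by \eqref{frob}.

\step{3}{The odd multiples of $13^6$.} Take $\OO=\Z\langle\pi,\iota\rangle$, where
\[\pi^2-\pi+2=0,\qquad\iota^2=-2,\qquad\Tr(\pi\iota)=1.\]
Since $(\pi\iota-\iota\pi)^2=-13$, this is a maximal order of discriminant $13$. It has class number one and $\OO^\times=\{\pm1\}$. Up to sign, the elements of norm $2$ are $\pi,\bar\pi,\iota$. Those of norm $3$ are $A:=1+\iota$, $B:=\pi+\iota$ and their conjugates.

In $\OO/\p$ we have $\pi=7+3\iota$, $\pi^4=B$ and $\pi^8=4A$, and $\pi$ generates the group $\F_{169}^\times/\F_{13}^\times$ of order $14$. The reduction of $\theta$ has order $7$; call $\zeta$ its value at $\pi$. Let $\pi,\iota,A,B$ also denote their actions on the factor of $\tau$ away from $13$. Then \eqref{brandt} reduces to
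\[T_2=\zeta\pi+\zeta^{-1}\pi^{-1}+\iota,\qquad T_3=\zeta A+\zeta^{-1}A^{-1}+\zeta^4B+\zeta^{-4}B^{-1}.\]
In level $13^2$ the space has dimension one, and
\begin{equation}\label{old}
T_2=\eta+1=\eta^5,\qquad T_3=\eta+\eta^4=\eta^3.
\end{equation}

\smallskip
(a) Let $d_K=5^613^6$. The newform is supercuspidal of conductor $5^2$ at $5$. So $\tau_5$ is one of the two irreducible representations of dimension $4$ of $\PGL_2(5)\simeq S_5$. Modulo $2$, both become the non-trivial summand of the permutation module on five letters.

In $S_5$ the elements $\pi,\iota,\pi\iota$ have orders $6,2,5$, so we may take $\pi=(1\,2\,3)(4\,5)$ and $\iota=(3\,4)$. On the permutation module $T_2$ has characteristic polynomial
\[(x^3+\eta^4)(x^2+x+\eta^2)+x^2(x+1)=(x+\eta^5)(x^4+\eta x^3+\eta^5x^2+\eta^5x+\eta).\]
The linear factor belongs to the trivial summand. If the quartic were $(x^2+ax+1)(x^2+bx+\eta)$, then $ab=0$, $a+b=\eta$ and $a\eta+b=\eta^5$. This system has no solution.

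\smallskip
(b) Let $d_K=11^413^6$. The level is $11\cdot13^2$, and for $\tau_{11}$ we take the permutation module of $\mathbb P^1(\F_{11})$. We may choose
\[\pi=\begin{pmatrix}7&0\\0&5\end{pmatrix},\qquad\iota=\begin{pmatrix}6&6\\1&5\end{pmatrix}.\]
Label the point $4\cdot8^k$ by $k\in\Z/10\Z$, and the points $0,\infty$ by $*_+,*_-$. Then $\pi$ sends $k$ to $k+1$ and fixes $*_\pm$, while
\[\iota=(0,5)(3,-4)(-3,4)(1,*_+)(-1,*_-).\]
Changing the signs of the labels transposes $T_2$. In the expansion of $\det(x+T_2)$, the terms exchanged by this symmetry cancel. The others add up to
\[x^2(x+1)^2\bigl((x^2+\eta x+1)(x^2+x+1)+x^2+\eta x\bigr)^2,\]
that is, to
\[x^2(x+1)^2(x+\eta^5)^2(x^3+\eta^5x+\eta^2)^2.\]
By \eqref{old}, the factor $(x+\eta^5)^2$ comes from the two oldforms. The cubic is irreducible over $\F_8$. So \eqref{frob} does not divide the new part.

\smallskip
(c) Let $d_K=7^413^6$. We use $\mathbb P^1(\F_7)$ in the same way, with
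\[\pi=\begin{pmatrix}4&4\\0&4\end{pmatrix},\qquad\iota=\begin{pmatrix}0&-1\\2&0\end{pmatrix}.\]
Label the points $0,6,2,3,\infty,4,5,1$ by $0,1,\dots,7\in\Z/8\Z$. Then $A$ is $k\mapsto k+1$ and $B=(0\,1\,3\,6\,4\,2\,5\,7)$. Changing signs again transposes the operator, and the characteristic polynomial of $T_3$ is
\[x^8+\eta^4x^2=(x+\eta^3)^2\,x^2\,(x^2+\eta^3x+\eta^6)^2.\]
The first factor comes from the oldforms, and the last has no root in $\F_8$. Hence $\Tr\rho(\Frob_3)=0$, which means $f_3\le2$. Then $\kappa_3>0.45$, while $\log\delta_L<3.18$. This contradicts \eqref{504}.

\step{4}{The discriminant $41^6$.} Here $\theta$ has order $7$ or $14$. The Brandt matrix $T_2$ is the adjacency matrix of the supersingular $2$-isogeny graph in characteristic $41$, each isogeny being weighted by $\theta$ of its action on tangent spaces. Dual isogenies have inverse weights, and automorphisms have weight $1$.

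The supersingular invariants are $0,3,32,28$, and they form a path in this order.
\begin{itemize}
\item The three isogenies from $0$ go to $3\equiv54000$.
\item The vertices $3$ and $32$ are the roots of the class polynomial $x^2+191025x-121287375$ of discriminant $-15$. They are joined by two edges, and the resulting cycle is the endomorphism $\mu=(1+\sqrt{-15})/2$.
\item One edge joins $32$ to $28\equiv-3375$. The latter carries the loops $\nu=(1+\sqrt{-7})/2$ and $\bar\nu$.
\end{itemize}
Put $u=\theta(\nu)+\theta(\nu)^{-1}$ and $v=\theta(\mu)+\theta(\mu)^{-1}$. Then $T_2$ is tridiagonal with diagonal $(0,0,0,u)$, and the products of opposite off-diagonal entries are $3$, $2+v$, $1$. Its reduced characteristic polynomial is
\[x^4+ux^3+vx^2+u(1+v)x+1.\]

If \eqref{frob} divides it, the cofactor is $x^2+bx+1$. The polynomial is then palindromic, so $uv=0$ in $\F_8$. Thus $\nu/\bar\nu$ or $\mu/\bar\mu$ has order dividing $6$ in the norm-one subgroup of $\F_{41^2}^\times$, which has order $42$. Its trace is then $\pm1$ or $\pm2$. But the two traces are $-3/2\equiv19$ and $-7/4\equiv29$, a contradiction.

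\step{5}{The discriminant $3^429^6$.} For $p=29$ or $43$, inertia at $p$ acts by $\psi\oplus\psi^{-1}$, where $\psi$ is a Dirichlet character modulo $p$ of order $7$. The twist $\rho\otimes\psi$ has conductor exponent $1$ at $p$.

Apply Theorem \ref{mod} to $\rho\otimes\psi$, of conductor $87$, and twist the newform by $\psi^{-1}$. The result has trivial character, is special at $3$, and lies in the principal series at $29$.

We use the order $\OO=\Z\langle i,\omega\rangle$ of discriminant $3$, where $i^2=-1$, $j^2=-3$, $ij=-ji$ and $\omega=(j-1)/2$. It has class number one and $\OO^\times=\langle i,\omega\rangle$. Modulo $29$ take
\[i=\begin{pmatrix}12&0\\0&-12\end{pmatrix},\qquad j=\begin{pmatrix}0&-3\\1&0\end{pmatrix}.\]
The space in \eqref{brandt} consists of the $\OO^\times$-invariant functions $\varphi$ on $\F_{29}^2\setminus\{0\}$ with $\varphi(tw)=\psi(t)^2\varphi(w)$, and
\[T_2\varphi(w)=\psi(2)^{-1}\sum_{k=0}^2\varphi\bigl((1+i)\omega^kw\bigr).\]
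Write $\varphi(x,y)=\psi(x^2+3y^2)h(x/y)$. Then $h$ is invariant under $z\mapsto-z$ and $\omega\colon z\mapsto(z+3)/(1-z)$, and
\[T_2h(z)=\sum_{t\in\{z,\omega z,\omega^2z\}}\psi\Bigl(\frac{t^2-3}{t^2+3}\Bigr)h(12t).\]
Up to sign, the orbits on $\mathbb P^1(\F_{29})$ are
\[\{\infty,1\},\quad\{0,3\},\quad\{2,5,10\},\quad\{4,6,12\},\quad\{7,8,14\},\quad\{9,11,13\}.\]

Put $\zeta=\psi(4)$. Modulo $2$, the first two rows of $T_2$ are those of the identity. The remaining diagonal block is tridiagonal with diagonal $(\eta,0,0,\eta)$, and its opposite off-diagonal entries are inverse to each other. So the characteristic polynomial is
\[(x+1)^2(x^2+\eta^5x+\eta^5)^2,\]
which is not divisible by \eqref{frob}.

\step{6}{The discriminants $2^629^6$ and $43^6$.} Now $\rho\otimes\psi$ arises from $S_2(p,\chi)$, where $\chi=\psi^2$. This space has dimension $1$ for $p=29$ and $2$ for $p=43$. For $q=2,3$, the Eichler--Selberg formula \cite{CS} gives
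\[\Tr T_q=-1-\chi(q)-\frac12\sum_{t^2<4q}H(4q-t^2)\sum_{\substack{x\bmod p\\x^2-tx+q\equiv0}}\chi(x),\]
where $H$ is the Hurwitz class number.

For $p=29$ put $\zeta=\chi(2)$. The contributions come from $t=\pm1$, with roots $\pm8,\pm22$, and from $t=\pm2$, with roots $\pm13,\pm18$. So
\[a_2=-(1+\zeta+\zeta^3+\zeta^4+\zeta^5)=\zeta^2+\zeta^6.\]
This has non-zero reduction, so by Deligne's theorem $\rho$ is reducible at $2$. But $D\simeq S_3$ acts irreducibly, a contradiction.

For $p=43$, Theorem \ref{mod}(ii) shows that both newforms of the space give rise to $\rho\otimes\psi$. Hence $\Tr T_3$ reduces to $0$. Put $\zeta=\chi(3)$. The values $t=0,\pm3$ contribute $-2\zeta^4$, the values $t=\pm2$ have roots $\pm17,\pm28$, and $t=\pm1$ gives no roots. So
\[\Tr T_3=-(1+\zeta+\zeta^3+2\zeta^4+\zeta^5),\]
which reduces to $\zeta^4\eta^3\ne0$, again a contradiction.

\step{7}{The discriminant $7^{12}$.} Nonic fields ramified at one small prime were studied by Lesseni \cite{L}; we give a direct argument for the case we need.

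Suppose first that $D$ is cyclic. Inertia acts by $\psi\oplus\psi^{-1}$ with $\psi$ of conductor $49$, and both twists $\rho\otimes\psi^{\pm1}$ have conductor $49$. The product of their forms of weight $1$ is a cusp form $q^2+\cdots$ of weight $2$ and trivial character. Since $(\Z/49\Z)^\times/\{\pm1\}$ has odd order, it descends to a non-zero regular differential on $X_0(49)_{\overline\F_2}$ vanishing at $\infty$. This is impossible on a curve of genus one.

Suppose now that $D$ is dihedral, so that the newform is supercuspidal of level $7^4$. Take $\OO=\Z\langle i,U\rangle$, where $i^2=-1$, $j^2=-7$, $ij=-ji$ and $U=(1+j)/2$. It has class number one and $\OO^\times=\langle i\rangle$. With $W:=1+i$, the operator $T_2$ is a restriction of $U+U^{-1}+W$.

Modulo scalars and $1+\p^3$, the elements $U$ and $WUW^{-1}$ generate a Heisenberg group of order $7^3$, whose centre is the image of $1+\p^2$. Moreover $W^4=1$ and $W^2UW^{-2}=U^{-1}$. The centre acts non-trivially on $\tau$. By the Stone--von Neumann theorem and Schur's lemma, every composition factor of the reduction of $\tau|_{\langle U,W\rangle}$ has a basis $(b_k)_{k\in\Z/7\Z}$ with
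\[Ub_k=\zeta^kb_k,\qquad Wb_k=\sum_l\zeta^{kl}b_l\]
for a suitable $\zeta$. The scalar ambiguity in $W$ is a fourth root of unity, hence trivial in characteristic $2$.

On the span of the vectors $b_k+b_{-k}$, $k=1,2,4$, the operator $U+U^{-1}+W$ has matrix
\[\begin{pmatrix}0&\eta^2&\eta^4\\\eta^2&\eta^5&\eta\\\eta^4&\eta&\eta^5\end{pmatrix}.\]
It fixes $b_0$ modulo this span, and it acts on the remaining quotient by the same matrix. Its characteristic polynomial is therefore $(x+1)(x^3+\eta^2x+\eta)^2$. The cubic is irreducible over $\F_8$, so no root of \eqref{frob} is an eigenvalue. This excludes $7^{12}$.

\section{The minimal field}
Only $d_K=2^{14}13^6$ is left. We show that it occurs exactly once.

\begin{proof}[End of the proof of Theorem \ref{nonic}]
\emph{Existence.} Choose $\theta$ of order $7$ in the one-dimensional space of Section 5, Step 3. It corresponds to a newform of weight $2$, level $13^2$ and trivial character. By \eqref{brandt}, its coefficients lie in $\Z[\zeta+\zeta^{-1}]$. The prime $2$ is inert in this ring, so we obtain a representation $\rho_0$ into $\SL_2(\F_8)$, unramified outside $2$ and $13$.

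At $13$, the inertia group has order $7$ and the decomposition group is dihedral of order $14$, which is a maximal subgroup. By \eqref{old}, the coefficient $a_2$ reduces to $\eta^5$, an element of order $7$. By Deligne's theorem, the decomposition group at $2$ is either cyclic of order $7$ with trivial inertia, or $2^3{:}7$ with inertia $2^3$.

If the image of $\rho_0$ were dihedral, its quadratic subfield would be unramified at every prime. Hence the image is $\SL_2(\F_8)$. By Section 5, Step 1, the nonic field has discriminant $13^6$ or $2^{14}13^6$, and the first value has been excluded.

\emph{Signature.} The Galois closure has $\delta_L=2^{7/4}13^{6/7}$, so $\log\delta_L<3.42$. By \eqref{A} it is not totally real. Complex conjugation therefore has cycle type $2^41$, and the signature is $(1,4)$.

\emph{Uniqueness.} For any field with group $\SL_2(8)$ and this discriminant, $\rho$ has conductor $13^2$ and Serre weight $2$. By Theorem \ref{mod}(i) and \eqref{brandt}, its Frobenius traces are determined by the reduction of $\theta$. The six possible reductions are permuted transitively by inversion, which does not change the traces, and by $\operatorname{Gal}(\F_8/\F_2)$. So $\rho$ is a Galois conjugate of $\rho_0$ and has the same kernel. All subgroups of index $9$ in $\SL_2(8)$ are conjugate, so $K$ is unique up to isomorphism.
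\end{proof}

\begin{rmk}
To prove in the same way that $1997331875$ is the minimum for $\PGL_2(7)$ in signature $(2,3)$, one would have to examine forms of weight $1$ modulo $7$ in many levels, including levels above $1000$. We have not done this.
\end{rmk}

\end{document}
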